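# Localization Length at All Energies in the Polaron Model of poly(dG)-poly(dC) and poly(dA)-poly(dT) DNA Polymers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the localization length in the static polaron model of DNA, where the same hydrogen-bond stretchings, of amplitude $W$, modulate the on-site energies and the transfer integrals. We prove a single weak-disorder formula whose relative error tends to zero uniformly in the energy and in the ratio of the two couplings. It covers the band center, the band edges, the Dyson singularity and the crossovers between them, and it holds for a class of chains that includes the Anderson model. At the energy where the Born approximation predicts perfect transmission, the localization length is of order $W^{-4}$, or $W^{-4/3}$ if that energy is a band edge. We give the constants. At any disorder strength that keeps the transfer integrals positive, the Lyapunov exponent can vanish only at the band center, and only without on-site coupling.

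## 1. Introduction

Whether DNA can serve as a molecular wire depends on how far its electronic states extend. Hennig *et al.* [1] obtained the electron-vibration couplings of poly(dG)-poly(dC) and poly(dA)-poly(dT) from quantum chemistry. Yamada, Starikov, Hennig and Archilla [2] froze the vibrations and computed the localization length $\xi$ numerically (see also the review [3]). Their diagonal and off-diagonal disorder are completely correlated. Such correlations produce unscattered states in the models of Dunlap, Kundu and Phillips [4] and of Tessieri and Izrailev [5].

The weak-disorder theory of chains has been developed one energy regime at a time. The Born formula was proved by Pastur and Figotin [6]. It fails at the band center [7,8] and at the band edges [8], where Halperin's solution [9] takes over. The corresponding continuum models have been solved in great generality [10,11], and fourth-order terms have been computed perturbatively for correlated potentials [12].

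The closest rigorous work is by Schulz-Baldes [13] and Sadel and Schulz-Baldes [14,15]. It treats the center and the edges along prescribed scaling curves. For random hopping, De Moor, Sadel and Schulz-Baldes [16] proved the logarithmic Dyson singularity at fixed disorder, and a related continuum limit was proved in [17]. For Schrödinger operators with finite-range dependence, Damanik, Gorodetski and Kleptsyn [18] proved dynamical localization away from an unspecified finite set of energies.

These results do not determine $\xi$ throughout the DNA model. Its first-order backscattering vanishes at an energy that can lie anywhere, including on an anomaly. An additive error term is then useless, and the nondegeneracy assumption of [14] fails at the edge.

In this paper we prove a formula with a small *relative* error at every energy and every ratio of site to bond disorder. The scaling functions in it are known continuum solutions [8–11]. The new results are the uniform estimate, which to our knowledge has not been proved even for the Anderson model, and the laws that follow from it where the Born term vanishes.

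Section 2 reduces the model to a normal form. Section 3 states and proves the formula and applies it to the stretching and the twist angle. Section 4 compares the two polymers.

## 2. Model

In the model of [2] the on-site energies and transfer integrals are

$$E_n=E_0+kr_n,\qquad V_{n-1,n}=V_0[1-\beta(r_{n-1}+r_n)],\qquad \beta=\frac{\alpha R_0(1-\cos\theta_0)}{\sqrt{a^2+4R_0^2\sin^2(\theta_0/2)}}.$$

Here $R_0$, $a$ and $\theta_0$ are the radius, rise and twist of the helix. The stretchings are $r_n=W\omega_n$, with $\omega_n$ independent and uniform on $[-1,1]$. Put $\epsilon=(E-E_0)/V_0$, $\kappa=kW/V_0$ and $b=\beta W$, with $|b|<1/2$. The Schrödinger equation reads

$$t_{n+1}\psi_{n+1}+t_n\psi_{n-1}=(\kappa\omega_n-\epsilon)\psi_n,\qquad t_n=1-b(\omega_{n-1}+\omega_n).$$

A factorized hopping can be removed by rescaling $\psi_n$, as in [5]. Ours does not factorize, so we use Hoeffding's decomposition [19]:

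$$\ln t_n=h(\omega_{n-1})+h(\omega_n)+\rho_n,\qquad h(\omega)=\mathbb E[\ln t_n\mid\omega_n=\omega]-\tfrac12\mathbb E\ln t_n .$$

The remainder $\rho_n$ has mean zero given either $\omega_{n-1}$ or $\omega_n$. Set

$$\phi_n=e^{h(\omega_n)}\psi_n,\qquad w(\omega)=(\kappa\omega-\epsilon)e^{-2h(\omega)},\qquad\lambda=\mathbb Ew,\qquad v_n=w(\omega_n)-\lambda .$$

Then, exactly,

$$e^{\rho_{n+1}}\phi_{n+1}+e^{\rho_n}\phi_{n-1}=(\lambda+v_n)\phi_n. \tag{1}$$

We study (1) for any i.i.d. sequence $\omega_n$ and any $v_n=v(\omega_n)$, $\rho_n=\rho(\omega_{n-1},\omega_n)$ such that

$$\mathbb Ev_n=0,\qquad \mathbb E[\rho_n\mid\omega_{n-1}]=0,\qquad\mathbb E[v_n\rho_n]=0,\qquad |v_n|\le Ks,\qquad|\rho_n|\le K\tau, \tag{2}$$

where $s^2=\mathbb Ev_n^2>0$ and $\tau^2=\mathbb E\rho_n^2$. This includes the Anderson model and chains with independent site and bond disorder. The small parameter is

$$D=s^2+4\tau^2 .$$

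Constants in $O$, $\lesssim$ and $\asymp$ depend only on $K$ unless stated otherwise.

**Lemma 1.** *Let $\Delta=\kappa-2b\epsilon$. For small $b\ne0$ and $(\kappa,\epsilon)\neq(0,0)$, the DNA model satisfies (2) with an absolute constant $K$, and*

$$s^2=\Big(\frac{\Delta^2}{3}+\frac{4b^4\epsilon^2}{45}\Big)[1+O(b)],\qquad\tau^2=\frac{b^4}{9}[1+O(b)],$$

$$\lambda=-\epsilon(1+b^2)+\tfrac23\kappa b+O(|\kappa b^3|+|\epsilon|b^4).$$

*Proof.* Expanding the logarithm gives $\rho_n=-b^2\omega_{n-1}\omega_n+O(b^3)$ and $e^{-2h}=1+2b\omega+3b^2\omega^2+O(b^3)$. Substituting $\kappa=\Delta+2b\epsilon$,

$$w=-\epsilon+\Delta\omega+b^2\epsilon\omega^2+O\big(|b|(|\Delta|+b^2|\epsilon|)\big).$$

The variables $\omega$ and $\omega^2$ are uncorrelated, with variances $1/3$ and $4/45$. This gives $s$, $\tau$ and $K$. The expansion of $\lambda$ follows because $\mathbb Ee^{-2h}$ is even in $b$ and $\mathbb E\,\omega e^{-2h}$ is odd. ∎

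Introduce the matrices

$$T=\begin{pmatrix}\lambda&-1\\1&0\end{pmatrix},\quad X=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad Y=\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$

For $u^{(n)}=(e^{\rho_{n+1}}\phi_{n+1},\phi_n)$, Eq. (1) becomes

$$u^{(n)}=M_nu^{(n-1)},\qquad M_n=Te^{-v_nY}e^{-\rho_nZ}.$$

The Lyapunov exponent is $\gamma=\xi^{-1}=\lim N^{-1}\mathbb E\ln\|M_N\cdots M_1\|$. The bounded rescaling from $\psi$ to $\phi$ does not change it.

## 3. Analytical Results

The edge is described by

$$\mathcal A(x)=\frac{\int_0^\infty t^{1/2}e^{xt-t^3/12}\,dt}{2\int_0^\infty t^{-1/2}e^{xt-t^3/12}\,dt}.$$

For the center, let $\eta\ge0$, $0<\nu\le2$, $A(x)=\sin^2x+\nu\cos^2x$ and $B=2A-\nu\ge0$. Define

$$\varpi(x)=\int_{x-\pi}^x\frac{\exp\big(-\eta\int_y^xA^{-1}\big)}{\sqrt{A(x)A(y)}}\,dy,\qquad \mathcal C(\eta,\nu)=\frac{\int_0^\pi B\varpi\,dx}{\int_0^\pi\varpi\,dx}.$$

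**Theorem 1.** *Assume (2), with $D$ smaller than a constant depending only on $K$. Put $\mathcal E=1-\lambda^2/4$. Then for every real $\lambda$,*

$$\boxed{\ \sinh\gamma=\Big(\frac D2\Big)^{1/3}\mathcal A\Big(-\Big(\frac2D\Big)^{2/3}\mathcal E\Big)\;\mathcal C\Big(\frac{2|\lambda|}{D},\frac{2s^2}{D}\Big)\,\big[1+O(D^{1/10})\big].\ } \tag{3}$$

*The relative error is $O(D^{1/6})$ for $|\lambda|\le2$. It is $O(D^{1/2})$ on each compact subset of $0<|\lambda|<2$, with a constant depending also on the subset.*

Rescaling $t$ and Laplace's method give

$$\mathcal A(x)=\frac{1+O(|x|^{-3})}{4|x|}\ \ (x\to-\infty),\qquad \mathcal A(x)=\sqrt x\,[1+O(x^{-3/2})]\ \ (x\to+\infty). \tag{4}$$

Also $2^{-1/3}\mathcal A(0)=0.2893\ldots$, the edge constant of [8]. (Ref. [14] questions that prefactor; our derivation relies on neither paper.)

In terms of complete elliptic integrals with parameter $1-\nu$, one has $\mathcal C(0,\nu)=2\mathbf E/\mathbf K-\nu$. At $\nu=2$ this is the Kappus–Wegner factor $0.914$. With $\mu=\min(1,\eta+\sqrt\nu)$, Lemma 4 below shows that

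$$\mathcal C=1+O(1/\eta)\ \ (\eta\to\infty),\qquad \mathcal C=\frac{2}{\ln(1/\mu)+O(1)}\ \ (\mu\to0). \tag{5}$$

Replacing $\phi_n$ by $(-1)^n\phi_n$, we may assume $\lambda\ge0$. We divide this half-line into four regions:

- (I) $\lambda\ge D^{2/3}$ and $\mathcal E\ge D^{1/2}$;
- (II) $\mathcal E\le-D^{2/5}$;
- (III) $-D^{2/5}\le\mathcal E\le D^{1/2}$;
- (IV) $\lambda\le D^{2/3}$.

As in [6,13,14], we average suitable test functions along the random orbit. The main work is to bound their derivatives by the size of $\gamma$ itself.

### 3.1 Averaging identity

A matrix $M$ acts on functions by $(MF)(u)=\frac{d}{dt}F(e^{tM}u)|_{t=0}$. A *word* is a product of such operators. Let $\|F\|_j$ be the largest supremum norm of a word of length $j$ in $sX$, $sY$, $\tau Z$, $\tau\lambda X$ applied to $F$. Put

$$\mathcal N=\tfrac12s^2Y^2+\tfrac12\tau^2Z^2 .$$

Choose $u^{(0)}$ uniformly on the unit circle, independently of the disorder. Let $\langle\cdot\rangle$ be a weak limit point of the Cesàro averages of the laws of the direction of $u^{(n)}$.

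**Lemma 2.** *Let $F$ be smooth on $\mathbb R^2\setminus\{0\}$, with $F(cu)=F(u)+\iota\ln|c|$ for $c\neq0$, where $\iota\in\{0,1\}$. Then*

$$\iota\gamma=\langle F-F\circ T^{-1}+\mathcal NF\rangle+O(\|F\|_3). \tag{6}$$

*If $\iota=0$, then also $\langle F-F\circ T^{-1}\rangle=O(\|F\|_1)$.*

*Proof.* For every matrix $M$, the average of $\ln|Mu^{(0)}|$ lies between $\ln\|M\|-\ln2$ and $\ln\|M\|$. Hence $N^{-1}\mathbb EF(u^{(N)})\to\iota\gamma$.

Expand $F(e^{-v_nY}e^{-\rho_nZ}u^{(n-1)})$ first in $v_n$ and then in $\rho_n$:

$$F(T^{-1}u^{(n)})=\big[F-v_nYF-\rho_nZF+\tfrac12v_n^2Y^2F+v_n\rho_nZYF+\tfrac12\rho_n^2Z^2F\big](u^{(n-1)})+O(\|F\|_3).$$

Condition on the past up to time $n-1$. The linear terms vanish and $v_n^2$ becomes $s^2$. The conditional means of $v_n\rho_n$ and $\rho_n^2-\tau^2$ are centered functions of $\omega_{n-1}$, of sizes $O(s\tau)$ and $O(\tau^2)$.

In those two terms we replace $u^{(n-1)}$ by $Tu^{(n-2)}$, which is independent of $\omega_{n-1}$. They then average to zero. The replacement costs $O(\|F\|_3)$, because $TYT^{-1}=-X$ and $TZT^{-1}=-Z+2\lambda X$. Thus

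$$\mathbb EF(T^{-1}u^{(n)})=\mathbb E(F+\mathcal NF)(u^{(n-1)})+O(\|F\|_3).$$

Averaging over $n$ gives (6). Stopping the expansion at order zero gives the last claim. ∎

### 3.2 Inside and outside the band

*Region (I).* This is the argument of [6], adapted to (1). Write $\lambda=2\cos q$, $\delta=\sqrt D/\sin q$, $\Phi=u_1-e^{-iq}u_2$ and $\sigma=\bar\Phi/\Phi$. Then $\Phi\circ T=e^{iq}\Phi$. In the complex coordinate $\Phi$, the matrices $X,Y,Z$ have norm $O(1/\sin q)$.

For $F=\ln|\Phi|$ we therefore have $F\circ T=F$ and $\|F\|_3\lesssim\delta^3$. Direct differentiation gives

$$\mathcal NF=\frac{1}{8\sin^2q}\,\mathrm{Re}\big[s^2(1-e^{-2iq}\sigma)^2+4\tau^2(1-e^{-2iq}\sigma)(1-\sigma)\big].$$

Applying (6) to $\sigma^j$ gives $|1-e^{2ijq}|\,|\langle\sigma^j\rangle|\lesssim\delta^2$ for $j=1,2$. Applying it to $F$ then gives

$$\gamma=\frac{D}{8\mathcal E}\Big[1+O\Big(\delta+\frac{\delta^2}{\sin2q}\Big)\Big].$$

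The error is $O(D^{1/4})$ throughout (I), and $O(D^{1/2})$ away from $\lambda=0,2$. By (4) and (5), this is (3).

*Region (II).* Write $\lambda=2\cosh q$ and $\delta=1-e^{-2q}\gtrsim D^{1/5}$. Define $y_n$ by $u^{(n)}_1/u^{(n)}_2=e^q(1+y_n)$. Then

$$y_n=e^{-q}v_n+e^{-2q}\Big(1-\frac{e^{2\rho_n}}{1+y_{n-1}}\Big).$$

For $|y_{n-1}|\le1/2$ this gives $|y_n|\le(1-\delta)|y_{n-1}|+c(\sqrt D+y_{n-1}^2)$. The interval $|y|\le2c\sqrt D/\delta$ is therefore invariant, since on it $y^2\lesssim D^{3/5}\ll\sqrt D$.

A solution starting in this interval grows at the positive rate $q+O(\sqrt D/\delta)$, because $\mathbb E\rho_n=0$. By Oseledets' theorem this rate is $\gamma$. Hence $\sinh\gamma=\sinh q\,[1+O(\sqrt D/\delta^2)]$, and the error is $O(D^{1/10})$. By (4) and (5), this is (3).

### 3.3 Band edge effect

In region (III) put

$$p=\max(|\mathcal E|^{1/2},D^{1/3}),\qquad\chi=\mathcal E/p^2,\qquad d=D/p^3,$$

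so that $\max(|\chi|,d)=1$. Let $\Lambda=1$ if $\chi\ge0$, and $\Lambda=d^{-1/2}$ if $\chi<0$.

Use the coordinates $y_1=u_1$, $y_2=(\lambda u_1/2-u_2)/p$. Let $X',Y',Z'$ denote the three standard matrices in these coordinates, and put $P=X'-\chi Y'$. Then $T=\lambda/2+pP$ and $P^2=-\chi$ as matrices. Consequently

$$T=e^{\vartheta pP},\quad\vartheta=1+O(p^2),\qquad Y=-Y'/p,\qquad Z=Z'+\lambda Y'/p, \tag{7}$$

and the entries of $X$ are $O(1/p)$.

**Lemma 3.** *There is an $F$ as in Lemma 2, with $\iota=1$, such that*

$$\big(P+\tfrac d2Y'^2\big)F=\Omega,\qquad\Omega=(d/2)^{1/3}\mathcal A\big(-(2/d)^{2/3}\chi\big)\asymp d\Lambda^2 . \tag{8}$$

*Every word of length $1\le j\le4$ in $X',Y',Z'$, applied to $F$, is $O(\Lambda^j)$.*

*Proof.* We use the Fourier method of [9]. For $t\ge0$ let

$$g(t)=\frac{\mathrm{Ai}(\zeta(t))}{\mathrm{Ai}(\zeta(0))},\qquad\zeta(t)=(2/d)^{2/3}e^{i\pi/3}(\chi-idt/2).$$

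Then $g(0)=1$ and $g''=(\chi-idt/2)g$. The point $\zeta$ stays in the sector $|\arg\zeta|\le2\pi/3$. There Ai has no zeros, and [20, §§9.7, 9.9]

$$|\mathrm{Ai}(\zeta)|\asymp(1+|\zeta|)^{-1/4}e^{-\frac23\mathrm{Re}\,\zeta^{3/2}},\qquad|\mathrm{Ai}'/\mathrm{Ai}|\lesssim(1+|\zeta|)^{1/2}.$$

Since $|\zeta(t)|$ increases, it follows that

$$|g(t)|\lesssim\exp\Big(-\int_0^t\mathrm{Re}\sqrt{\chi-idt'/2}\,dt'\Big),\qquad|g'/g|\lesssim(1+dt)^{1/2}.$$

For $t'\ge\Lambda$ the integrand is $\gtrsim1/\Lambda$. Indeed, it is $\gtrsim1$ if $\chi\ge0$, and $\gtrsim\min(dt',1)$ if $\chi<0$. Using $d\le1/\Lambda$ and the differential equation, we obtain for each fixed $i$

$$|g^{(i)}(t)|\lesssim e^{-ct/\Lambda}. \tag{9}$$

Put $z=y_2/y_1$ and $\hat\varphi(z)=\int_0^\infty e^{itz}\varphi(t)\,dt$. Define

$$F=\mathrm{Re}\,\tilde F,\qquad\tilde F=\ln|y_1|+\int_0^\infty(1-e^{itz})\,g(t)\,\frac{dt}{t}.$$

Up to a constant, $F=\ln|y|-\mathrm{Re}\,\hat\varphi$ with $\varphi=(g-e^{-t})/t$. Repeated integration by parts gives $\hat\varphi$ the same termwise differentiable expansion in $1/z$ at $\pm\infty$. Hence $F$ is smooth across $y_1=0$.

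On functions of $z$ we have $Y'=\partial_z$, $Z'=-2z\partial_z$ and $X'=-z^2\partial_z$. Integration by parts gives

$$Y'\tilde F=-i\hat g,\qquad Z'\tilde F=-1-2\widehat{g'},\qquad X'\tilde F=-ig'(0)-i\widehat{g''},$$

$$Y'\hat\varphi=i\widehat{t\varphi},\qquad Z'\hat\varphi=2\widehat{(t\varphi)'},\qquad X'\hat\varphi=i\varphi(0)+i\widehat{(t\varphi)''}.$$

A word of length $j$ thus yields a bounded constant plus transforms of terms $t^lg^{(i)}$ with $l\le j-1$. By (9) it is $O(\Lambda^j)$.

The same formulas give $(P+\frac d2Y'^2)\tilde F=-ig'(0)$. With $x=-(2/d)^{2/3}\chi$,

$$-ig'(0)=(d/2)^{1/3}\frac{d}{dx}\ln\mathrm{Ai}(xe^{-2\pi i/3}).$$

Its real part is $\Omega$, by the identity [20, §§9.2, 9.11]

$$4|\mathrm{Ai}(xe^{-2\pi i/3})|^2=\pi^{-3/2}\int_0^\infty t^{-1/2}e^{xt-t^3/12}\,dt .$$

Finally, $\Omega\asymp d\Lambda^2$ follows from (4). ∎

We now insert this $F$ in (6). By (7),

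$$\|F\|_3\lesssim(pd)^{3/2}\Lambda^3,\qquad\mathcal NF=\tfrac12pd\,Y'^2F+O(p^2d\Lambda^2).$$

Equation (8) gives $PF=O(d\Lambda^2)$. Since $d\Lambda^2\le1$, it also gives

$$P^2F=-\tfrac d2PY'^2F=-\tfrac d2\Big([P,Y'^2]F-\tfrac d2Y'^4F\Big)=O(d\Lambda^2).$$

Therefore $F-F\circ T^{-1}=pPF+O(p^2d\Lambda^2)$, and

$$\gamma=p\Omega\,\big[1+O\big(p+\sqrt{pd}\,\Lambda\big)\big].$$

If $\chi\ge0$, then $p\le D^{1/4}$ and $\sqrt{pd}=\sqrt D/p\le D^{1/6}$. If $\chi<0$, then $\sqrt{pd}\,\Lambda=\sqrt p\le D^{1/10}$. As $\gamma=O(p)$ and $\mathcal C=1+O(D)$ here, this proves (3) in region (III).

### 3.4 Band center effect

In region (IV) put $\eta=2\lambda/D$ and $\nu=2s^2/D$. Write $T=T_0e^{-\lambda Y}$, where $T_0$ is the rotation by $\pi/2$. Conjugation by $T_0$ exchanges $X$ with $-Y$, and $Z$ with $-Z$. The generator averaged over two steps is

$$L=\tfrac12\lambda(X-Y)+\tfrac14s^2(X^2+Y^2)+\tfrac12\tau^2Z^2 .$$

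**Lemma 4.** *There is an $F$ as in Lemma 2, with $\iota=1$, such that $F\circ T_0=F$ and $LF=D\mathcal C/8$. Every word of length 2 or 3 in $\mu X,\mu Y,Z$, applied to $F$, is $O(\mathcal C)$. Moreover, (5) holds.*

The factor $\mathcal C$ in this bound is what keeps the relative error small at the Dyson singularity.

*Proof. Step 1: construction.* Let $z=u_2/u_1$ and $F=\ln|u_1|+\int^zm$. Then

$$YF=m,\qquad ZF=1-2zm,\qquad XF=z-z^2m. \tag{10}$$

With $Q=4z^2+\nu(1-z^2)^2$, the equation $LF=D\mathcal C/8$ becomes

$$Qm'+\big[\tfrac12Q'-2\eta(1+z^2)\big]m=R,\qquad R=\mathcal C-2\eta z+\nu z^2. \tag{11}$$

Substituting $z=\tan(x/2)$ and $F=\ln|u|+f(x)$ turns this into

$$4Af''+(2A'-4\eta)f'=\mathcal C-B. \tag{12}$$

The operator on the left is elliptic on $\mathbb R/\pi\mathbb Z$. The kernel of its adjoint is spanned by $\varpi$, because $\sqrt A(\sqrt A\varpi)'+\eta\varpi$ is constant. By the definition of $\mathcal C$, Eq. (12) has a smooth $\pi$-periodic solution. Periodicity means $F\circ T_0=F$, and it implies

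$$\int_{-1}^1m\,dz=0,\qquad m(1)-m(-1)=1. \tag{13}$$

*Step 2: large $\eta$.* We have $0<\mathcal C\le2$. Differentiate (12) $j-1$ times and evaluate at a maximum of $|f^{(j)}|$, where $f^{(j+1)}=0$. For $\eta$ above an absolute constant $\eta_0$, this gives successively $f^{(j)}=O(1/\eta)$ for $j=1,2,3$. Averaging (12) over a period gives $\mathcal C=1+O(1/\eta)$. This settles the case $\eta\ge\eta_0$.

From now on $\eta\le\eta_0$, so that $\eta\lesssim\mu$ and $\nu\lesssim\mu^2$. By the $T_0$ symmetry it suffices to consider $|z|\le1$. Put

$$l=\mu+|z|,\qquad\Theta=\ln(2+|z|/\mu),\qquad S=\mathcal C+\mu .$$

*Step 3: size of $m$.* Let $I=\{z:Q<(\mu/12)^2\}$. This is an interval inside $|z|<\mu/24$, possibly empty. Outside $I$ we have $Q\asymp l^2$. If $I$ is nonempty, then $\eta\ge11\mu/12$. Since $|Q'|\le8|z|$,

$$2\eta(1+z^2)-(j+\tfrac12)Q'\ge\mu\quad\text{on }I,\qquad j=0,1,2. \tag{14}$$

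Write $m=m_1+c_0m_0$. Here $m_1$ solves (11) with $m_1(\mu)=0$, and $m_0>0$ solves the homogeneous equation with $m_0(\mu)=1/\mu$.

Integrate from $\mu$ down to $-\mu$. Outside $I$ use Gronwall's inequality; on $I$ the equation is damped by (14). This gives $|m_1|\lesssim S/\mu$ and $m_0\lesssim1/\mu$ on $[-\mu,\mu]$, and $m_0\asymp1/\mu$ on $[\mu/2,\mu]$.

For $|z|\ge\mu$, write (11) as

$$(\sqrt Q\,m)'=\frac{R}{\sqrt Q}+\frac{2\eta(1+z^2)}{Q}\sqrt Q\,m,\qquad\text{where}\quad\int_{|z|\ge\mu}\frac{\eta\,\Theta}{Q}\,dz\lesssim1 .$$

Gronwall's inequality gives $m_0\lesssim1/l$ everywhere, $m_0\asymp1/l$ for $z\ge\mu/2$, and $\sqrt Q\,m_1=O(S\Theta)$. Inserting the last bound back into the equation yields

$$\sqrt Q\,m_1=\mathrm{sgn}(z)\,\mathcal C\int_\mu^{|z|}Q^{-1/2}+O(S),\qquad|z|\ge\mu. \tag{15}$$

The main term is odd in $z$. Hence $|\int m_1|\lesssim S\int l^{-1}$, while $\int m_0\gtrsim\int l^{-1}$. The first condition in (13) therefore forces $c_0=O(S)$. So (15) holds for $m$ as well, and $|m|\lesssim S\Theta/l$ on $[-1,1]$.

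*Step 4: size of $\mathcal C$.* We have $Q(\pm1)=4$ and $\int_\mu^1Q^{-1/2}=\frac12\ln(1/\mu)+O(1)$. The second condition in (13) gives

$$2=\mathcal C\ln(1/\mu)+O(\mathcal C+\mu).$$

This proves the second part of (5). It also shows $\mu\lesssim\mathcal C$ when $\mu$ is below an absolute constant $\mu_0$.

Suppose $\mu\ge\mu_0$. The numerator of $\mathcal C$ is $\gtrsim1$, as one sees by restricting to $\pi/8\le y\le x\le3\pi/8$. The denominator is at most $\pi^2/\min(1,\nu)$. It is also at most $\pi/\eta$: bound $[A(x)A(y)]^{-1/2}$ by $\frac12[A(x)^{-1}+A(y)^{-1}]$ and integrate each term in its own variable, using periodicity. One of these two bounds is $O(1)$, so $\mathcal C\gtrsim1$. In all cases $S\lesssim\mathcal C$.

*Step 5: derivatives.* We claim that

$$|m^{(j)}|\lesssim\mathcal C\,\Theta/l^{j+1},\qquad j=0,1,2. \tag{16}$$

Outside $I$ this follows by solving (11) and its derivative for the highest derivative. Inside $I$, differentiate (11) $j$ times and evaluate at an interior extremum of $m^{(j)}$. There $m^{(j+1)}=0$, and (14) gives the claim by induction.

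To remove the logarithm from $zm$, rewrite (11) as

$$4z(zm)'=R-\nu(1-z^2)^2m'+\big[2\nu z(1-z^2)+2\eta(1+z^2)\big]m .$$

Since $\mu\Theta\lesssim l$, the right side is $O(\mathcal C)$ and its derivative is $O(\mathcal C/l)$. Thus $(zm)^{(j)}=O(\mathcal C/l^j)$ for $j=1,2$ and $|z|\ge\mu$. For $|z|\le\mu$ the same bound follows directly from (16).

By (10), the $j$th derivatives of $\mu XF$, $\mu YF$ and $ZF$ are now all $O(\mathcal C/l^j)$ for $j=1,2$. Each further letter acts as $c(z)\partial_z$ with $c=O(l)$ and $c'=O(1)$. This proves the bound on words. ∎

We insert this $F$ in (6). In region (IV) we have $s\le\mu\sqrt D$, $\tau\le\sqrt D$ and $\lambda\le\mu D^{2/3}$. Hence

$$\|F\|_3\lesssim\mathcal CD^{3/2},\qquad F-F\circ T^{-1}=\lambda XF+O(\mathcal CD^{4/3}).$$

With $G=\lambda XF+\mathcal NF$, it follows that $\gamma=\langle G\rangle+O(\mathcal CD^{4/3})$.

By Lemma 4, the functions $\mu XG$, $\mu YG$ and $ZG$ are $O(\mathcal CD^{2/3})$. The last claim of Lemma 2 and $T^{-1}=e^{\lambda Y}T_0^{-1}$ then give

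$$\langle G\rangle=\langle G\circ T_0^{-1}\rangle+O(\mathcal CD^{7/6}).$$

But $G+G\circ T_0^{-1}=2LF=D\mathcal C/4$. Therefore

$$\gamma=\tfrac18D\,\mathcal C\,[1+O(D^{1/6})].$$

By (4), this is (3) in region (IV). The proof of Theorem 1 is complete. ∎

### 3.5 Fluctuation effect of stretching

Lemma 1 and Theorem 1 determine $\xi$ for bounded $\epsilon$ as $\kappa,b\to0$ in any manner. For fixed couplings and $\epsilon$ in a compact subset of $0<|\epsilon|<2$,

$$\xi=\frac{2(4-\epsilon^2)}{\frac13(\kappa-2b\epsilon)^2+\frac4{45}b^4(5+\epsilon^2)}\,[1+O(W)]. \tag{17}$$

The first term in the denominator is the Born term. It vanishes at $E_*=E_0+k/(2\beta)$, that is, at $\epsilon_*=k/(2\beta V_0)$. Substituting Lemma 1 in (3) and (5) gives the behavior there, with $\simeq$ meaning that the ratio tends to one.

**Corollary.** *Let $b\to0$.*

1. *If $0<|\epsilon_*|<2$, then $\xi$ has a Lorentzian peak at $\epsilon_*$, of half-width $|b|\sqrt{(5+\epsilon_*^2)/15}$ and height*
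$$\xi\simeq\frac{45(4-\epsilon_*^2)}{2(5+\epsilon_*^2)}\,b^{-4}.$$
2. *If $|\epsilon_*|=2$, then at the shifted edge $\lambda=-\epsilon_*$,*
$$\xi\simeq(5/2)^{1/3}\mathcal A(0)^{-1}|b|^{-4/3}\approx3.72\,|b|^{-4/3}.$$
3. *If $\kappa=0$ and $0<|\epsilon|\ll b^4$, then $\xi\simeq9b^{-4}\ln(b^4/|\epsilon|)$.*
4. *If $0<|\kappa|\ll b^2$, then at $\lambda=0$ one has $\xi\simeq9b^{-4}\ln(b^2/|\kappa|)$.*

The state at $E_*\neq E_0$ is thus localized, in contrast to the models of [4,5]. This does not require weak disorder.

**Theorem 2.** *For $0<|b|<1/2$, one has $\gamma>0$ unless $\kappa=\epsilon=0$.*

*Proof.* We use the Markov form of Furstenberg's criterion [21]. Suppose a bounded $SL(2,\mathbb R)$-valued function $M$ of a stationary ergodic Markov chain $x_n$ has zero exponent. Then there is a measurable family of probability measures $\pi_x$ on the projective line with $M(x_1)\pi_{x_1}=\pi_{x_2}$ almost surely.

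Take $x_n=(\omega_{n-1},\omega_n)$. The relation shows that $\pi_{(\omega_1,\omega_2)}$ does not depend on $\omega_2$. Writing $T_w$ for $T$ with $\lambda$ replaced by $w$, we get

$$e^{-\rho(x,y)Z}\pi_x=T_{w(y)}^{-1}\pi_y\qquad\text{for almost all }x,y .$$

Hence $e^{-[\rho(x,y)-\rho(x',y)]Z}\pi_x=\pi_{x'}$ for almost all $x,x',y$. The bracket is strictly monotone in $y$ when $x\ne x'$, because $\partial_x\partial_y\rho=-b^2/(1-bx-by)^2$.

So $\pi_x$ is invariant under a nontrivial diagonal matrix, and is therefore carried by the two coordinate axes. It then equals a fixed measure $\pi$, with $T_{w(y)}\pi=\pi$ for almost all $y$.

Now $T_w$ maps the second axis to the first, so both axes have mass $1/2$. It maps the first axis to the line through $(w,1)$, so $w=0$ almost surely. This means $\kappa=\epsilon=0$. ∎

### 3.6 Twist angle effect

The twist enters only through $\beta$, which increases with $\theta_0\in(0,\pi)$. Away from $E_*$, the center and the edges, the leading term of (17) is

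$$\xi_0=\frac{6\,[4V_0^2-(E-E_0)^2]}{W^2[k-2\beta(E-E_0)]^2},\qquad\frac{\partial\ln\xi_0}{\partial\ln\beta}=\frac{2(E-E_0)}{E_*-E}. \tag{18}$$

We use $E_0=V_0=0.1$ eV, $R_0=10$ Å, $a=3.4$ Å, $\theta_0=36^\circ$ and the couplings of [1]. (Ref. [2] prints the poly(dA)-poly(dT) value of $k$ ten times larger.)

| Polymer | $k$ (eV/Å) | $\alpha$ (Å⁻¹) | $\beta$ (Å⁻¹) | $E_*-E_0$ (eV) |
|---|---|---|---|---|
| poly(dG)-poly(dC) | −0.090325 | 0.383333 | 0.1038 | −0.435 |
| poly(dA)-poly(dT) | 0.0778917 | 0.053835 | 0.0146 | 2.67 |

Near the middle of the band, poly(dG)-poly(dC) is therefore about six times more sensitive to the twist. This accounts for the contrast observed in [2].

For this polymer, (18) says that more twist increases $\xi_0$ below $E_0$ and decreases it above. The text of Sec. 3.2 of [2] states the opposite direction. The direction found here agrees with the comparison of the two polymers in Sec. 4 of that paper.

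## 4. Summary and Discussion

We have proved one formula, Eq. (3), for the localization length of the weakly disordered polaron model, with a relative error that is uniform over all energies and coupling ratios. It shows that the cancellation of Born backscattering gives a finite peak of order $W^{-4}$, and it describes how this peak merges with the edge and center anomalies.

For $W=0.1$ Å, Eq. (18) gives about 2900 base pairs for poly(dG)-poly(dC) and 4000 for poly(dA)-poly(dT) near the middle of the band. The two curves cross at $E\approx0.047$ eV, and poly(dG)-poly(dC) has the longer states below that energy. Both facts are consistent with the numerical findings of [2].

With the published couplings, $E_*$ lies outside the band for both polymers. The peak would enter the band of poly(dG)-poly(dC) for $V_0$ above about $0.22$ eV at the same $k$ and $\beta$.

We have not evaluated the constant in the error term of (3), so these numbers are leading terms rather than certified bounds. We do not claim that the exponent $1/10$ is optimal. The finite-size resonances of [2] and the dynamics of the vibrations are not treated here.

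## References

1. D. Hennig, E. B. Starikov, J. F. R. Archilla and F. Palmero, arXiv:nlin/0308003.
2. H. Yamada, E. B. Starikov, D. Hennig and J. F. R. Archilla, arXiv:cond-mat/0407148.
3. H. Yamada and K. Iguchi, arXiv:1003.5604.
4. D. H. Dunlap, K. Kundu and P. Phillips, Phys. Rev. B **40**, 10999 (1989).
5. L. Tessieri and F. M. Izrailev, arXiv:cond-mat/9911045.
6. L. Pastur and A. Figotin, *Spectra of Random and Almost-Periodic Operators* (Springer, 1992).
7. M. Kappus and F. Wegner, Z. Phys. B **45**, 15 (1981).
8. B. Derrida and E. Gardner, J. Physique **45**, 1283 (1984).
9. B. I. Halperin, Phys. Rev. **139**, A104 (1965).
10. A. Comtet, J. M. Luck, C. Texier and Y. Tourigny, arXiv:1208.6430.
11. K. Ramola and C. Texier, arXiv:1402.6943.
12. L. Tessieri, arXiv:cond-mat/0206383.
13. H. Schulz-Baldes, arXiv:math-ph/0607026.
14. C. Sadel and H. Schulz-Baldes, arXiv:math-ph/0702051.
15. C. Sadel and H. Schulz-Baldes, arXiv:math-ph/0702052.
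16. J. De Moor, C. Sadel and H. Schulz-Baldes, arXiv:2411.11063.
17. F. Comets, G. Giacomin and R. L. Greenblatt, arXiv:1712.09373.
18. D. Damanik, A. Gorodetski and V. Kleptsyn, arXiv:2504.08153.
19. W. Hoeffding, Ann. Math. Statist. **19**, 293 (1948).
20. *NIST Digital Library of Mathematical Functions*, Chapter 9.
21. F. Ledrappier, in *Lyapunov Exponents*, Lecture Notes in Math. **1186** (Springer, 1986), p. 56. The criterion goes back to Virtser, Guivarc'h and Royer.
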